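\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\DeclareMathOperator{\tp}{top}
\newcommand{\E}{\mathbb{E}}
\newcommand{\hx}{\hat{x}}

\title{A Truthful-in-Expectation Mechanism for EF1 Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the allocation of indivisible goods to $n$ strategic agents with additive valuations. We ask how close to \emph{envy-freeness up to one good (EF1)} every outcome of a \emph{truthful-in-expectation (TIE)} mechanism can be. Bu and Tao [FOCS 2025] obtained EF1 for two agents, and envy-freeness up to $O(\sqrt n)$ goods in general. We show that the dependence on $n$ can be removed if a multiplicative loss is allowed. We give one TIE mechanism all of whose outcomes are $\alpha$-EF1 for an absolute constant $\alpha>0$ and, for every $\varepsilon>0$, are $(1-\varepsilon)$-envy-free up to $O(\varepsilon^{-8})$ goods. In contrast, no implementation of the fractional rules behind earlier $n$-agent mechanisms is better than $O(\frac{\log\log n}{\log n})$-EF1.

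The mechanism is ordinal and ex-ante proportional, allocates all goods, and runs in polynomial time. Whether TIE is compatible with exact EF1 for three or more agents remains open.
\end{abstract}

\section{Introduction}

A basic task in \emph{fair division} is to split indivisible goods among agents who have equal claims and different additive valuations. Fairness is usually judged in one of two ways. A \emph{share-based} criterion, such as the maximin share (MMS), compares an agent's bundle with a threshold. An \emph{envy-based} criterion compares it with the bundles of the others. This paper is about the standard envy-based criterion, \emph{envy-freeness up to one good (EF1)} \cite{LMMS04,B11}: no agent prefers another bundle to her own once the best good is removed from that bundle.

When valuations are known, round robin produces an EF1 allocation. When they are private, round robin can be manipulated, and no deterministic truthful mechanism that allocates all goods is EF1, even for two agents \cite{ABCM17}. This motivates randomized mechanisms that are \emph{truthful-in-expectation (TIE)} and fair in every realized allocation (\emph{ex-post}).

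For share-based fairness, this approach has led to guarantees that do not depend on the size of the instance. Babaioff, Feige and Manaker Morag \cite{BFM26} obtained an $\Omega(1/\log n)$ fraction of the MMS, and Ma, Tao and Wang \cite{MTW26} then obtained a fraction of $\frac16$. For envy-based fairness the literature has no such guarantee. Bu and Tao \cite{BT25} gave TIE mechanisms that are EF1 for two agents, envy-free up to adding one good and removing one good for three agents, and envy-free up to $O(\sqrt n)$ goods for $n$ agents. They point to a gap between two kinds of fractional rules. Probabilistic serial \cite{BM01} can be rounded to EF1 allocations \cite{AFSV24}, but it is not truthful. The known truthful rules stay close to equal division, which cannot be rounded in this way.

Their work leaves the following question open. \emph{Can a TIE mechanism approximate EF1 ex-post, with a loss that is independent of the numbers of agents and goods?} We show that it can.

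\subsection{Our Results}

For $\alpha\in(0,1]$ and an integer $c$, an allocation is \emph{$\alpha$-EF$c$} if every agent values her own bundle at least $\alpha$ times as much as any other bundle with its $c$ best goods removed.

\begin{theorem}\label{thm:main}
There is an absolute constant $\alpha>0$ for which the following holds. For every $n$ and $m$, there is a polynomial-time ordinal mechanism for allocating $m$ goods to $n$ additive agents that is TIE and ex-ante proportional, and such that every allocation in its support
\begin{enumerate}[(i)]
\item allocates all goods and is $\alpha$-EF1;
\item is $(1-\varepsilon)$-EF$c$ with $c=O(\varepsilon^{-8})$, for all $\varepsilon\in(0,1)$ simultaneously.
\end{enumerate}
\end{theorem}

Both parts follow from one statement about counts. A \emph{prefix} of an agent is a set consisting of her $s$ most preferred goods, for some $s$. An allocation $(A_1,\dots,A_n)$ is EF1 for all valuations consistent with given rankings exactly when $|A_j\cap T|\le |A_i\cap T|+1$ for all $i,j$ and all prefixes $T$ of $i$. We obtain this inequality up to a lower-order term.

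\begin{theorem}\label{thm:prefix}
There are an absolute constant $C$ and a polynomial-time ordinal mechanism that is TIE and ex-ante proportional, allocates all goods, and always outputs an allocation satisfying
\[
|A_j\cap T|\;\le\;|A_i\cap T|+C\,|A_i\cap T|^{8/9}+1
\]
for all agents $i,j$ and every prefix $T$ of $i$.
\end{theorem}

A new fractional rule is needed for these results. Proposition~\ref{prop:lower} shows that equal division, the cyclic-unit-quota rule of \cite{BFM26} and the rule of \cite{MTW26} cannot be implemented with a guarantee better than $O(\frac{\log\log n}{\log n})$-EF1. For any constant $c$, the same bound holds for EF$c$.

\subsection{Overview of the Proof}

\paragraph{The high level approach.}
We use the method of \cite{BFM26}. Agents pick in turn, and the last agent receives everything that is left. This is truthful but very unfair. Incentives, however, depend only on the probability with which each agent receives each good. So one may keep these marginals and redistribute the leftovers across the picking orders, which produces a fair lottery.

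For the MMS it is enough to bound each agent's own bundle from below. For envy we must also bound every other bundle from above, from the viewpoints of $n$ agents at once. Leftovers with uniform marginals do not allow this. We therefore add trades that steer the leftovers to the agents who like them.

\paragraph{Trades that imitate an eating process.}
For every pair of agents, we simulate an eating process among the \emph{other} $n-2$ agents. The simulation defines a menu. Both members of the pair choose from this menu, and each pays for the other's choice out of her leftovers. This is exactly truthful. The difficulty is to ensure that no agent is asked for more than she has. We achieve this by letting the simulated agents eat slightly more than the menu offers (Lemma~\ref{lem:feasible}). The resulting marginals are close to those of one common eating process.

\paragraph{The first good of each agent.}
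An agent who receives nothing from one of her prefixes must not see two of its goods in one bundle. No approximation factor helps here, so we rely on the picking order itself. The first half of the agents in the order may take at most half of any good. This leaves room for the trades. It also turns out that no agent ever makes a net payment in a good that she might need as her pick (Section~\ref{sec:core}).

\paragraph{The remaining goods.}
In the eating process, a good that many agents want soon runs out. Thus a good is either in a small set that is common to all agents, or it matters to few agents. This sparsity lets us round with the method of Beck and Fiala \cite{BF81} (Section~\ref{sec:rest}).

\subsection{Additional Related Work}

\paragraph{Truthful mechanisms and envy.}
The closest work is \cite{BT25}, which also rules out TIE mechanisms for additive relaxations of the stronger notion EFX. Connor et al.\ \cite{CDNS26} obtain the $O(\sqrt n)$ bound in polynomial time for mixed goods and chores. Dupr\'e la Tour and Igarashi \cite{DI26} obtain EF3 for three agents. Both assign the parts of a fixed partition at random, so their marginals are those of equal division. Randomly drawn valuations are studied in \cite{GNS25,HPZ26}; our guarantees hold for every profile.

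\paragraph{Truthful mechanisms and shares.}
Beyond \cite{BFM26,MTW26}, Lin et al.\ \cite{LTWZ26} study the MMS for chores, and Babaioff and Frosh \cite{BF26} prove upper bounds on the MMS approximation of TIE mechanisms.

\paragraph{Sources of the techniques.}
We take from \cite{BFM26} the unit-quota mechanism, the redistribution of its suffix, and the comparison of a picking order with its subsequences. That paper credits the general template to Aziz and Ye \cite{AY14}. Truthful rules that modify equal division by pairwise transfers appear in \cite{SP23,FWVP24,MTW26}. Setting an agent's options from the reports of the others is standard; see \cite{H18} for an instance without money. Our eating process is a variant of probabilistic serial \cite{BM01}. The new ingredients are the menus defined by simulation, their feasibility, and the implementation of the resulting marginals.

\subsection{Discussion}

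We do not obtain exact EF1, nor exact EF$c$ for a constant $c$. Our guarantee is incomparable with that of \cite{BT25}, which has no multiplicative loss but removes $O(\sqrt n)$ goods. The constants were chosen to make the proof easy to check, and they are very large: the proof gives $C=10^{28}$. The results are therefore asymptotic. They imply that any impossibility result for EF1 can force at most a constant-factor loss, and only an arbitrarily small loss once constantly many goods may be removed.

\section{Preliminaries}\label{sec:prelim}

There are $n\ge2$ agents $N=\{1,\dots,n\}$ and a set $M$ of $m$ goods. Agent $i$ has a nonnegative additive valuation $v_i$ and a strict ranking $\succ_i$ consistent with it. An \emph{allocation} is a partition $(A_1,\dots,A_n)$ of $M$. A \emph{fractional allocation} is a nonnegative matrix $x$ with $\sum_i x_{i,g}=1$ for every good $g$. A lottery over allocations \emph{implements} $x$ if $\Pr[g\in A_i]=x_{i,g}$ for all $i,g$. For a vector $z\in\mathbb{R}^M$ we write $z(Y)=\sum_{g\in Y}z_g$ and $|z|=z(M)$.

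We assume $m\ge\max\{18n,1000\}$. To ensure this, add dummy goods at the bottom of every ranking and delete them from the output.

\subsection{Mechanisms and Fairness}

An \emph{ordinal} mechanism maps reported rankings to a lottery. It is \emph{TIE} if, for any reports of the others, an agent maximizes her expected value by reporting a ranking consistent with her valuation. It is \emph{ex-ante proportional} if this gives her expected value at least $v_i(M)/n$.

There are coefficients $\lambda_T\ge0$, one for each prefix $T$ of $i$, such that
\begin{equation}\label{eq:layers}
\sum_g v_i(g)z_g=\sum_T\lambda_T\,z(T)\qquad\text{for all }z\in\mathbb{R}^M.
\end{equation}
Hence a mechanism is TIE if its marginals $x$ are such that truthful reporting maximizes $x_i(T)$ for every true prefix $T$. It is ex-ante proportional if $x_i(T)\ge|T|/n$ for every such $T$. Both conditions concern only the marginals.

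\subsection{Greedy Choices}

A \emph{supply} is a vector $r\in[0,1]^M$. For $s\ge0$, the best $s$ units of $r$ for agent $i$ form the vector
\[
\tp^i_s(r)_g=\min\Bigl\{r_g,\ \bigl(s-r(\{g':g'\succ_i g\})\bigr)^+\Bigr\}.
\]

\begin{lemma}\label{lem:top}
\begin{enumerate}[(a)]
\item For every prefix $T$ of $i$ we have $\tp^i_s(r)(T)=\min\{s,r(T)\}$. So $\tp^i_s(r)$ maximizes $z(T)$ over all $z$ with $0\le z\le r$ and $|z|\le s$. If $r(T)\le s$, it agrees with $r$ on $T$.
\item If $G\subseteq N$ and $0\le\eta|G|\le1$, the map $r\mapsto r-\eta\sum_{a\in G}\tp^a_s(r)$ sends supplies to supplies and is monotone.
\item If $r\le r'$, then $\|\tp^i_s(r')-\tp^i_s(r)\|_1\le2\,|r'-r|$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) is immediate. For (b), coordinate $g$ of the image is nonnegative, is nondecreasing in the other coordinates of $r$, and has slope at least $1-\eta|G|$ in $r_g$. For (c), coordinate $g$ of the difference is at most $r'_g-r_g$, and the coordinates of the difference have a nonnegative sum.
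\end{proof}

Consider a sequence of turns of the form $r\mapsto r-\tp^a_s(r)$. By part (b), \emph{deleting turns can only increase the final supply}. This is a fractional form of the subsequence argument of \cite{BFM26}.

\section{Designing the Truthful Fractional Mechanism}\label{sec:design}

Suppose that all agents have the same $n$ best goods, in the same order. On such profiles, the rules of \cite{BFM26} and \cite{MTW26} both reduce to equal division, $x_{i,g}=1/n$. The next proposition, proved in Appendix~\ref{app:design}, shows that this rules out our guarantees.

\begin{proposition}\label{prop:lower}
Let $n$ be sufficiently large and let $b=\lfloor \ln n/(4\ln\ln n)\rfloor$. There is a profile in which all agents have the same $n$ best goods in the same order, with the following property. If a lottery over $\alpha$-EF$c$ allocations implements equal division, then $\alpha(b-c)\le10$.
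\end{proposition}

Our mechanism begins by assigning the labels $1,\dots,n$ to the agents uniformly at random. Unless stated otherwise, we condition on the labels. The marginals have two components, a picking mechanism and a system of trades.

\subsection{A Capped Unit-Quota Mechanism}

Let $f=\lfloor n/2\rfloor$. A \emph{scenario} is a pair $(F,k)$, where $F\subseteq N$ has size $f$ and $k\notin F$. We draw scenarios uniformly at random.

\begin{definition}\label{def:base}
In scenario $(F,k)$, the agents of $F$ move first, then those of $N\setminus(F\cup\{k\})$, and finally $k$. Each group moves in order of labels. The supply $r$ starts as the all-ones vector. On her turn, agent $i$ removes from it the \emph{pick}
\[
y_i=\tp^i_1\bigl(\min\{r,\tfrac12\}\bigr)\ \text{ if }i\in F,\qquad y_i=\tp^i_1(r)\ \text{ if }i\notin F,
\]
where the minimum is coordinatewise. The final supply is the \emph{suffix} $\rho^{F,k}$. Every agent receives her pick, and $k$ also receives the suffix. Let $x^0$ be the average of these fractional allocations over all scenarios.
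\end{definition}

Supplies here have entries in $\{0,\frac12,1\}$. An agent in $F$ therefore takes one half of each of her two best goods that have positive supply. Every pick has total mass $1$.

\subsection{The Eating Process}

The process has \emph{phases} $p=1000,\dots,m+1$, each consisting of $n$ \emph{steps}. For a step $t$ of phase $p$, set
\[
\eta_t=\frac1{np^4},\qquad S_t=p^{12},\qquad Q_t=p^{12}-2p^9,\qquad \gamma_t=1-\frac2{p^3}.
\]
The steps of phases $p$ and later have total weight
\begin{equation}\label{eq:weight}
\sum_{p'\ge p}p'^{-4}\le\tfrac12p^{-3}.
\end{equation}
In particular, $W:=\sum_t\eta_t\le10^{-9}$.

\begin{definition}\label{def:run}
The \emph{run} of a set $G\subseteq N$ is the following process.
\begin{enumerate}
\item \emph{Opening.} The agents of $G$ play nine rounds in order of labels, each taking her two best remaining goods on every turn. Let $r$ be the indicator vector of the goods that remain.
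\item \emph{Eating.} In step $t$, each $a\in G$ eats $\eta_t\tp^a_{S_t}(r)$. All agents eat simultaneously, and $r$ decreases accordingly.
\item \emph{Write-off.} At the end of phase $p$, each $r_g$ is replaced by $\bigl(r_g-p^{-2}(1-r_g)\bigr)^+$.
\end{enumerate}
We write $r^G_t$ for the supply at the start of step $t$, and $r^G[p]$ for the supply after the write-off of phase $p$.
\end{definition}

A run is only a computation, and nobody receives what she eats in it. Supplies never increase. Each agent eats at most $p^8$ units in phase $p$. The purpose of the write-off is to make nearly exhausted goods run out completely.

\begin{lemma}\label{lem:stable}
Let $G\subseteq G'$. At every moment from the end of the opening to the end of phase $p$,
\[
r^{G'}\le r^G\qquad\text{and}\qquad |r^G|-|r^{G'}|\le|G'\setminus G|\,p^9 .
\]
In particular, taking $G=\emptyset$ gives $m-|r^N|\le np^9$.
\end{lemma}
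\begin{proof}
The opening of $G$ is obtained from that of $G'$ by deleting turns. Eating steps are monotone by Lemma~\ref{lem:top}(b), and additional eaters only reduce the supply. Write-offs are also monotone. This proves the first claim.

After the opening, the gap in total supply is $18|G'\setminus G|$, which is less than $999^9|G'\setminus G|$ if $G\neq G'$. In a step, every agent of $G$ eats at least as much in total in the run of $G$ as in the run of $G'$. So the eating in phase $p$ increases the gap by at most $|G'\setminus G|\,p^8$. The write-off multiplies the gap by at most $1+p^{-2}$. The second claim follows by induction, since
\[
(1+p^{-2})\bigl((p-1)^9+p^8\bigr)\le(1+p^{-2})(p^9-7p^8)\le p^9 .\qedhere
\]
\end{proof}

\subsection{Pairwise Trades}

\begin{definition}\label{def:rule}
For distinct agents $k,\ell$ and for $a\in\{k,\ell\}$, the \emph{demand} of $a$ in the pair is
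\[
d_a^{k\ell}=\sum_t\eta_t\gamma_t\,\tp^a_{Q_t}\bigl(r_t^{N\setminus\{k,\ell\}}\bigr).
\]
The \emph{pairwise-eating} rule $x$, and an auxiliary matrix $\hx$, are given by
\[
x_i=x^0_i+\frac1n\sum_{\ell\ne i}\bigl(d_i^{i\ell}-d_\ell^{i\ell}\bigr),\qquad
\hx_i=\frac1n\mathbf 1+\frac1n\sum_{\ell\ne i}\bigl(d_i^{i\ell}-d_\ell^{i\ell}\bigr).
\]
\end{definition}

It is not yet clear that $x$ is nonnegative. This will follow from its implementation in Sections~\ref{sec:core} and~\ref{sec:rest}.

\begin{lemma}\label{lem:tie}
A mechanism that draws random labels and then implements $x$ is TIE and ex-ante proportional.
\end{lemma}
\begin{proof}
Fix an agent $i$ and a true prefix $T$ of $i$. In a scenario where $i$ is last, she receives all that the others leave, whatever she reports. In any other scenario she chooses from a set that her report does not affect, and Lemma~\ref{lem:top}(a) applies. So truthful reporting maximizes $x^0_i(T)$.

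The run of $N\setminus\{i,\ell\}$ does not use the report of $i$. Hence $d^{i\ell}_\ell$ is independent of that report, and truthful reporting maximizes $d^{i\ell}_i(T)$. This proves TIE. It also shows that $d^{i\ell}_i(T)\ge d^{i\ell}_\ell(T)$, and so $x_i(T)\ge x_i^0(T)$.

With random labels, the order of moves in Definition~\ref{def:base} is a uniformly random permutation whose first $f$ positions are capped. Fix the relative order of the agents other than $i$. Let $r_u$ be the supply after the first $u-1$ of them have moved in positions $1,\dots,u-1$. If $i$ is inserted at position $u<n$, she can imitate the agent she displaces, so she gets at least $r_u(T)-r_{u+1}(T)$ from $T$. At position $n$ she gets $r_n(T)$. These bounds average to $r_1(T)/n=|T|/n$.
\end{proof}

The next lemma says that no agent is asked for more than one unit of a good. The demands in it come from $n-1$ different runs.

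\begin{lemma}\label{lem:feasible}
For every agent $k$ and good $g$ we have $\sum_{\ell\ne k}d_\ell^{k\ell}(g)\le1$. Consequently, $\hx$ is a fractional allocation.
\end{lemma}
\begin{proof}
Write $r_t$ for the supply in the run of $N\setminus\{k\}$, and $r^\ell_t$ for the supply in the run of $N\setminus\{k,\ell\}$. Let
\[
L_t=\{\ell\ne k:\ \tp^\ell_{Q_t}(r^\ell_t)_g>0\}.
\]
Take a step $t$ of phase $p$ and an agent $\ell\in L_t$, and let $B$ be the set of goods that $\ell$ prefers to $g$. By Lemma~\ref{lem:stable}, $r_t(B)\le r^\ell_t(B)<Q_t$. By the same lemma, every $\ell'\notin\{k,\ell\}$ satisfies
\[
r^{\ell'}_t(B\cup\{g\})\le Q_t+p^9+1\le S_t .
\]
So in the run of $N\setminus\{k,\ell'\}$, agent $\ell$ eats a full $\eta_t$ fraction of the supply of $g$ in step $t$.

It follows that, for every $\ell\ne k$, step $t$ multiplies the supply of $g$ in the run of $N\setminus\{k,\ell\}$ by at most $1-\eta_t|L_t\setminus\{\ell\}|$. If $\ell\in L_t$, this factor is at most $(1-\eta_t|L_t|)(1+2\eta_t)$, because $\eta_t|L_t|\le\frac12$. Put
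\[
P_t=\prod_{t'<t}(1-\eta_{t'}|L_{t'}|),\qquad I_\ell=\{t:\ell\in L_t\}.
\]
Using $e^{2w}\le1+4w$ for $0\le w\le W$, we obtain
\[
r^\ell_{t,g}\le P_t\Bigl(1+4\sum_{t'\in I_\ell,\;t'<t}\eta_{t'}\Bigr).
\]
Substitute this into the definition of the demand, and exchange the order of summation. Since $P_t$ is nonincreasing and $\gamma_t\le1$,
\[
d^{k\ell}_\ell(g)\le\sum_{t\in I_\ell}\eta_t\gamma_t\,r^\ell_{t,g}
\le\sum_{t\in I_\ell}\eta_tP_t\Bigl(\gamma_t+4\sum_{t'>t}\eta_{t'}\Bigr)
\le\sum_{t\in I_\ell}\eta_tP_t .
\]
The last inequality uses \eqref{eq:weight}. Summing over $\ell$ gives $\sum_t\eta_t|L_t|P_t=\sum_t(P_t-P_{t+1})\le1$.

Hence $\hx\ge0$. The trades cancel when summed over all agents, so $\sum_i\hx_{i,g}=1$.
\end{proof}

\section{Implementing the Fractional Mechanism on the Core}\label{sec:core}

The \emph{core} $U$ is the set of $6n$ goods taken in the first three rounds of the opening of $N$. This section proves the following lemma.

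\begin{lemma}\label{lem:core}
One can sample in polynomial time an allocation of $U$ whose marginals are those of $x$, such that the following always hold.
\begin{enumerate}[(a)]
\item Each agent receives at most $33$ goods.
\item If agent $i$ receives no good of a prefix $T$ of hers, then $T\subseteq U$ and every other agent receives at most one good of $T$.
\end{enumerate}
\end{lemma}

\subsection{Early Goods}

A good $g$ is \emph{early} for agent $i$ if $g$ and all goods that $i$ prefers to $g$ lie in $U$.

\begin{lemma}\label{lem:early}
\begin{enumerate}[(a)]
\item Every good of $U$ is early for some agent.
\item In every scenario, every good in the support of $y_i$ is early for $i$.
\item At most $12$ goods of $U$ survive the opening of $N\setminus\{k,\ell\}$. None of them is early for an agent other than $k$ and $\ell$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) A good of $U$ is early for the agent who takes it in the opening of $N$.

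(b) The order of a scenario is a subsequence of the three rounds that define $U$. Match the turns accordingly. We claim that when $i$ moves, every good that she weakly prefers to some good of her pick is taken in the three rounds no later than her matched turn. By induction, the two goods that $i$ takes in her matched turn are untouched when she moves in the scenario. So her pick consists of goods at least as good as the worse of these two. All such goods are gone after her matched turn.

(c) The first three rounds of $N\setminus\{k,\ell\}$ are a subsequence of those of $N$. They therefore take $6(n-2)$ goods of $U$ and leave $12$. Suppose that $g$ survives the opening and is early for some $a\notin\{k,\ell\}$. In the six remaining rounds, $a$ takes $12$ goods that she prefers to $g$, and all of them lie in $U$. Together with $g$ this makes $13$ goods, a contradiction.
\end{proof}

Two consequences will be used in Section~\ref{sec:rest}. By (b), no pick touches a good outside $U$, and each agent is last with probability $1/n$. By (c), a demand has mass at most $12W$ on $U$. Hence
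\begin{equation}\label{eq:offcore}
x_{i,g}=\hx_{i,g}\ \text{ for all }g\notin U,\qquad\text{and}\qquad \hx_i(U)\le6+12W\le7 .
\end{equation}

Define the net transfer $\delta_{k\to\ell}(g)=\bigl(d^{k\ell}_\ell(g)-d^{k\ell}_k(g)\bigr)^+\le W$. Then
\begin{equation}\label{eq:net}
x_i=x^0_i+\frac1n\sum_{\ell\ne i}\bigl(\delta_{\ell\to i}-\delta_{i\to\ell}\bigr).
\end{equation}

\begin{lemma}\label{lem:transfer}
If $g\in U$ and $\delta_{k\to\ell}(g)>0$, then $g$ is early for $\ell$ and for no other agent.
\end{lemma}
\begin{proof}
The good $g$ survives the opening of $N\setminus\{k,\ell\}$, so it is not early for any third agent. Suppose that it is early for $k$. Then the prefix of $k$ that ends at $g$ has supply at most $12\le Q_t$ throughout this run. So in every step the greedy choice of $k$ contains the entire supply of $g$. This gives $d^{k\ell}_k(g)\ge d^{k\ell}_\ell(g)$, a contradiction. By Lemma~\ref{lem:early}(a), $g$ is early for $\ell$.
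\end{proof}

\subsection{Redistributing the Suffix}

Fix $F$, and abbreviate $\rho^k=\rho^{F,k}$. In scenario $(F,k)$ we split the restriction of $\rho^k$ to $U$ into vectors $z_1,\dots,z_n$.

The agents of $F$ receive their transfers from $k$:
\[
z_{\ell,g}=\frac{n-1}{f}\,\delta_{k\to\ell}(g)\le2W\qquad(\ell\in F,\ g\in U).
\]
Let $\sigma^k_g=\rho^k_g-\sum_{\ell\in F}z_{\ell,g}$ be what remains. By Lemma~\ref{lem:transfer}, at most one term of this sum is positive. If $z_{\ell,g}>0$, then by Lemmas~\ref{lem:early}(b) and~\ref{lem:transfer}, only $\ell$ can pick from $g$. She is capped, so $\rho^k_g\ge\frac12$. In all cases, then,
\begin{equation}\label{eq:sigma}
\tfrac12\rho^k_g\le\sigma^k_g\le\rho^k_g .
\end{equation}
The agents outside $F$ share the remainder. With the convention $0/0=0$, set
\[
z_{i,g}=\frac{\sigma^k_g\,\sigma^i_g}{\sum_{a\notin F}\sigma^a_g}\qquad(i\notin F,\ g\in U).
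\]
These amounts sum to $\sigma^k_g$. So $y+z$ is a fractional allocation of $U$, and $z_{i,g}>0$ only if $\rho^k_g>0$.

\begin{lemma}\label{lem:redistribute}
Over a random scenario, $\E[y_{i,g}+z_{i,g}]=x_{i,g}$ for all $i$ and all $g\in U$. In every scenario, $z_i(U)\le32$ for all $i$.
\end{lemma}
\begin{proof}
For $k\ne\ell$, the probability that $k$ is last and $\ell\in F$ is $\frac1n\cdot\frac f{n-1}$. So the expected transfer from $k$ to $\ell$ is $\frac1n\delta_{k\to\ell}(g)$, as in \eqref{eq:net}. For fixed $F$ and $i\notin F$, the sum of $z_{i,g}$ over all $k\notin F$ is $\sigma^i_g$. Sharing the remainder therefore gives $i$ the same expected amount as keeping it when she is last. This proves the first claim.

For $\ell\in F$, Lemma~\ref{lem:early}(c) gives $z_\ell(U)\le24W$. It remains to consider $i\notin F$. Let $\rho^*$ be the supply left when $F$ moves first and then all of $N\setminus F$ moves in order of labels. The supply before the last turn of scenario $(F,a)$ is obtained by deleting the turn of $a$ from this sequence. It thus dominates $\rho^*$ and has one more unit of mass. The pick of $a$ removes one unit, so $\|\rho^a-\rho^*\|_1\le2$.

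Let $\mu$ be the average of $\rho^a$ over $a\notin F$. Then $\|\rho^k-\mu\|_1\le4$. If $\mu_g=0$ then $z_{i,g}=0$. Otherwise, \eqref{eq:sigma} and the bounds $\rho^i_g\le1$ and $\rho^i_g\le(n-f)\mu_g$ give
\[
z_{i,g}\le\frac{2\rho^k_g\,\rho^i_g}{(n-f)\mu_g}\le2\Bigl(\frac1{n-f}+|\rho^k_g-\mu_g|\Bigr).
\]
Summing over the $6n$ goods of $U$ gives $z_i(U)\le2(12+4)=32$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:core}}

\begin{proof}
Sample a scenario $(F,k)$. Form a bipartite network with the goods of $U$ on one side and two nodes per agent on the other. Each good sends one unit. The first node of agent $i$ is adjacent to the support of $y_i$ and must receive exactly one unit. Her second node is adjacent to the support of $z_i$ and may receive at most $32$ units.

The pair $(y,z)$ is a feasible flow. The flow polytope is integral, so in polynomial time we can sample an integral flow with expectation $(y,z)$. Each agent receives one \emph{head} through her first node and at most $32$ \emph{tails} through her second. This proves (a), and the marginals are correct by Lemma~\ref{lem:redistribute}.

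For (b), the head of $i$ is not in $T$. So $i$ strictly prefers every good of $T$ to the worst good in the support of $y_i$. This has two consequences.
\begin{itemize}
\item Every good of $T$ is early for $i$. In particular, $T\subseteq U$.
\item If $i\notin F$, no good of $T$ has positive supply after the turn of $i$. If $i\in F$, at most one does, namely the better of the two goods she picked from.
\end{itemize}
Let $j\ne i$. If $j\in F$, her tails are early only for her, so only her head can lie in $T$. If $j\notin F$ and $i\notin F$, the suffix vanishes on $T$, so again only her head can lie in $T$. If $j\notin F$ and $i\in F$, then $j$ moves after $i$. Her head and all her tails then have positive supply after the turn of $i$, and $T$ contains at most one such good.
\end{proof}

\section{Implementing the Fractional Mechanism Outside the Core}\label{sec:rest}

By \eqref{eq:offcore}, it remains to implement $\hx$ on $M\setminus U$. We prove the following.

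\begin{lemma}\label{lem:rest}
One can sample in polynomial time an allocation $(B_1,\dots,B_n)$ of $M\setminus U$ whose marginals are those of $\hx$, such that always
\[
|B_j\cap T|+33\le\max\bigl\{10^{28},\ |B_i\cap T|+10^4\,|B_i\cap T|^{8/9}\bigr\}
\]
for all agents $i,j$ and every prefix $T$ of $i$.
\end{lemma}

\subsection{Comparison with a Single Run}

In this section $r$ denotes the supply in the run of all of $N$. Let
\[
e_i=\sum_t\eta_t\tp^i_{S_t}(r_t),\qquad u=\frac1n\Bigl(\mathbf 1-\sum_ie_i\Bigr)\ge0 .
\]
Thus $e_i$ is what $i$ eats, and $u$ is an equal share of everything that is not eaten. A set $Y$ is \emph{$q$-light} if $r[q](Y)\le q^{12}$.

\begin{lemma}\label{lem:compare}
If $Y$ is $q$-light, then $|\hx_i(Y)-e_i(Y)-u(Y)|\le6q^8$ for every agent $i$.
\end{lemma}
\begin{proof}
Replacing every demand $d^{k\ell}_a$ by $e_a$ in the definition of $\hx_i$ gives exactly $e_i+u$. So it suffices to show that $|d^{k\ell}_a(Y)-e_a(Y)|\le3q^8$ for $a\in\{k,\ell\}$.

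Let $r'$ be the supply in the run of $N\setminus\{k,\ell\}$. For a step $t$ of phase $p$, let $D_t$ be the absolute difference between the masses of $\gamma_t\tp^a_{Q_t}(r'_t)$ and $\tp^a_{S_t}(r_t)$ on $Y$. We bound $D_t$ in two ways.

First, we change $\gamma_t$ to $1$, then $r'_t$ to $r_t$, and then $Q_t$ to $S_t$. By Lemmas~\ref{lem:top}(c) and~\ref{lem:stable},
\[
D_t\le(1-\gamma_t)Q_t+2\cdot2p^9+(S_t-Q_t)\le8p^9 .
\]
Second, if $p>q$, both masses lie between $0$ and $r'[q](Y)\le q^{12}+2q^9$. Hence $D_t\le2q^{12}$.

Use the first bound for $p\le q^{4/3}$ and the second for larger $p$:
\[
\sum_t\eta_tD_t\le\sum_{p\le q^{4/3}}8p^5+\sum_{p>q^{4/3}}2q^{12}p^{-4}\le2q^8+q^8 .\qedhere
\]
\end{proof}

Let $Z_q=\{g:r[q]_g=0\}$ be the set of goods that are exhausted by the end of phase $q$. Note that $U\subseteq Z_q$. The \emph{stage} $q(T)$ of a prefix $T$ is one plus the first phase $p$ for which $T$ is $p$-light. Every set is $m$-light, so $q(T)\le m+1$.

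\begin{lemma}\label{lem:stage}
Let $T$ be a prefix of $i$, and let $q=q(T)$.
\begin{enumerate}[(a)]
\item For every agent $j$, we have $\hx_j(T\cup Z_q)\le\hx_i(T)+16q^8$.
\item If $h\ge1000$ and $\hx_i(T)\le h^9$, then $q\le2h$.
\item For each $g\notin Z_q$, fewer than $q^5$ agents have a prefix of stage $q$ that contains $g$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $Y=T\cup Z_q$. Both $T$ and $Y$ are $q$-light. We compare what $i$ eats from $T$ with what $j$ eats from $Y$.
\begin{itemize}
\item Throughout a phase $p\le q-2$, the supply of $T$ exceeds $p^{12}$. So $i$ eats $p^8$ units of $T$, and no agent eats more than this in total.
\item In phases $q-1$ and $q$, agent $j$ eats at most $2q^8$ units.
\item After phase $q$, the supply on $Y$ is concentrated on $T$. By Lemma~\ref{lem:top}(a), in each step $i$ eats at least as much of it as $j$ does.
\end{itemize}
Hence $e_j(Y)\le e_i(T)+2q^8$.

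Next, $n\cdot u(Z_q)$ is the mass of $Z_q$ that was removed by the opening or by write-offs in phases up to $q$. The opening removes $18n$ units. By Lemma~\ref{lem:stable}, the write-off of phase $p$ removes at most $p^{-2}\cdot np^9$. Therefore
\[
u(Z_q)\le18+\sum_{p\le q}p^7\le2q^8,
\]
and so $u(Y)\le u(T)+2q^8$. Applying Lemma~\ref{lem:compare} to $(j,Y)$ and to $(i,T)$ gives (a).

(b) The first item above gives
\[
e_i(T)\ge\sum_{p=1000}^{q-2}p^8\ge\frac{(q-2)^9-999^9}{9}.
\]
By Lemma~\ref{lem:compare}, $h^9\ge e_i(T)-6q^8$. Hence $(q-2)^9\le10h^9+54q^8$. If $q>2h\ge2000$, the left side is at least $0.99q^9$ and the right side is at most $0.05q^9$, a contradiction.

(c) A prefix of stage $q$ has supply at most $q^{12}$ throughout phase $q$. So an agent with such a prefix containing $g$ eats an $\eta_t$ fraction of the supply of $g$ in each step of that phase. If there are at least $q^5$ such agents, the supply of $g$ falls to at most
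\[
(1-q/n)^n\le e^{-q}\le\frac1{q^2+1}.
\]
The write-off then sets it to zero, so $g\in Z_q$.
\end{proof}

\subsection{Rounding}

We use a weighted version of the Beck--Fiala argument \cite{BF81} that preserves expectations. A proof is included in Appendix~\ref{app:rest}.

\begin{lemma}\label{lem:round}
Let $\xi$ be a rational fractional allocation of a set of goods. Let $K_1,\dots,K_R$ be sets of agent--good pairs, with \emph{tolerances} $\Delta_1,\dots,\Delta_R>0$. Suppose that every pair $(j,g)$ satisfies
\[
\sum_{s:\,(j,g)\in K_s}\frac1{\Delta_s}\le\frac12 .
\]
Then one can sample in polynomial time an allocation whose $0/1$ matrix $X$ has expectation $\xi$ and always satisfies $|X(K_s)-\xi(K_s)|\le\Delta_s$ for all $s$.
\end{lemma}

\subsection{Proof of Lemma~\ref{lem:rest}}

\begin{proof}
For $h=1000,\dots,m$, let $T_{i,h}$ be the longest prefix $T$ of $i$ with $\hx_i(T)\le h^9$. Then $T_{i,m}=M$. Let $q_{i,h}=q(T_{i,h})$, which is at most $2h$ by Lemma~\ref{lem:stage}(b). We apply Lemma~\ref{lem:round} to $\hx$ on $M\setminus U$, with three families of sets:
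\begin{enumerate}
\item $\{i\}\times(T_{i,h}\setminus U)$, with tolerance $h^8$, for all $i,h$;
\item $\{j\}\times(Z_q\setminus U)$, with tolerance $q^8$, for all $j$ and all phases $q$;
\item $\{j\}\times(T_{i,h}\setminus Z_{q_{i,h}})$, with tolerance $h^8$, for all $i,j,h$.
\end{enumerate}
A pair $(j,g)$ lies in at most one set of the first family for each $h$, and in at most one set of the second family for each $q$. For the third family, fix $h$ and group the agents $i$ by $q_{i,h}$. By Lemma~\ref{lem:stage}(c), the pair lies in at most $\sum_{q\le2h}q^5\le64h^6$ of these sets. The sum in Lemma~\ref{lem:round} is therefore at most $66\sum_{h\ge1000}h^{-2}<\frac12$, and the lemma applies.

Fix $i$, $j$ and a prefix $T$ of $i$. Let $h$ be the least index with $T\subseteq T_{i,h}$, and put $q=q_{i,h}$. The second and third families, together with Lemma~\ref{lem:stage}(a), give
\begin{align}
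|B_j\cap T|+33&\le\hx_j(T_{i,h}\cup Z_q)+q^8+h^8+33\notag\\
&\le h^9+17(2h)^8+h^8+33\;\le\;h^9+4400h^8.\label{eq:upper}
\end{align}
If $h=1000$, this is at most $10^{28}$.

Otherwise $T$ strictly contains $T_{i,h-1}$. Then $T_{i,h-1}\ne M$, so its maximality gives $\hx_i(T_{i,h-1})>(h-1)^9-1$. Let $a=|B_i\cap T|$. By the first family and \eqref{eq:offcore},
\[
a\ge(h-1)^9-1-7-(h-1)^8\ge h^9-11h^8\ge\tfrac12h^9 .
\]
Thus $h^8\le2a^{8/9}$, and the right side of \eqref{eq:upper} is at most $a+4411h^8\le a+10^4a^{8/9}$.
\end{proof}

\section{An Ordinal TIE Mechanism Obtaining $\Omega(1)$-EF1}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:prefix}]
The mechanism draws random labels and computes the runs and the demands. It allocates $U$ by Lemma~\ref{lem:core}, and $M\setminus U$ by Lemma~\ref{lem:rest}. By \eqref{eq:offcore} it implements $x$, so it is TIE and ex-ante proportional by Lemma~\ref{lem:tie}.

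Let $T$ be a prefix of $i$, let $j\ne i$, and let $a=|A_i\cap T|$. If $a=0$, Lemma~\ref{lem:core}(b) gives $|A_j\cap T|\le1$. If $a\ge1$, Lemmas~\ref{lem:core}(a) and~\ref{lem:rest}, with $|B_i\cap T|\le a$, give
\[
|A_j\cap T|\le|B_j\cap T|+33\le a+10^{28}a^{8/9}.
\]
So the theorem holds with $C=10^{28}$.

We need $O(n^2)$ runs, each with $O(nm)$ steps. A step or a write-off multiplies the common denominator of the supplies by a polynomially bounded integer, so all numbers have polynomial length. The average $x^0$ is never computed. We sample one set $F$, and evaluate only the $n-f$ scenarios that use it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Use the mechanism of Theorem~\ref{thm:prefix}. Fix $i\ne j$, and let $A_j^{-c}$ be $A_j$ without the $c$ goods that $i$ ranks highest in it (all of them, if $|A_j|<c$). For every prefix $T$ of $i$,
\[
|A_j^{-c}\cap T|=(|A_j\cap T|-c)^+ .
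\]
Write $a=|A_i\cap T|$.

For $c=1$, this count is at most $a+Ca^{8/9}\le(C+1)a$. By \eqref{eq:layers}, $v_i(A_j^{-1})\le(C+1)\,v_i(A_i)$. This proves (i) with $\alpha=1/(C+1)$.

For (ii), we have $Ca^{8/9}\le\varepsilon a$ if $a\ge(C/\varepsilon)^9$, and $Ca^{8/9}\le C^9\varepsilon^{-8}$ otherwise. So for $c=1+\lceil C^9\varepsilon^{-8}\rceil$ the count is at most $(1+\varepsilon)a$. By \eqref{eq:layers}, $v_i(A_i)\ge(1-\varepsilon)\,v_i(A_j^{-c})$.
\end{proof}

\begin{thebibliography}{LMMS04}\small

\bibitem[ABCM17]{ABCM17} G. Amanatidis, G. Birmpas, G. Christodoulou and E. Markakis. Truthful allocation mechanisms without payments: characterization and implications on fairness. \emph{EC}, 2017.

\bibitem[AFSV24]{AFSV24} H. Aziz, R. Freeman, N. Shah and R. Vaish. Best of both worlds: ex ante and ex post fairness in resource allocation. \emph{Operations Research}, 2024.

\bibitem[AY14]{AY14} H. Aziz and C. Ye. Cake cutting algorithms for piecewise constant and piecewise uniform valuations. \emph{WINE}, 2014.

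\bibitem[BF81]{BF81} J. Beck and T. Fiala. ``Integer-making'' theorems. \emph{Discrete Applied Mathematics}, 1981.

\bibitem[BF26]{BF26} M. Babaioff and G. Frosh. On the limitations of truthful maximin share approximation. arXiv:2611.41740, 2026.

\bibitem[BFM26]{BFM26} M. Babaioff, U. Feige and N. Manaker Morag. Truthful-in-expectation mechanisms for MMS approximation. \emph{FOCS}, 2026. arXiv:2604.27211.

\bibitem[BM01]{BM01} A. Bogomolnaia and H. Moulin. A new solution to the random assignment problem. \emph{Journal of Economic Theory}, 2001.

\bibitem[BT25]{BT25} X. Bu and B. Tao. Truthful and almost envy-free mechanism of allocating indivisible goods: the power of randomness. \emph{FOCS}, 2025. arXiv:2407.13634.

\bibitem[Bud11]{B11} E. Budish. The combinatorial assignment problem: approximate competitive equilibrium from equal incomes. \emph{Journal of Political Economy}, 2011.

\bibitem[CDNS26]{CDNS26} F. Connor, M. Dupr\'e la Tour, V. V. Narayan and \v{S}. Schierreich. Tight asymptotic bounds for fair division with externalities. arXiv:2601.13287, 2026.

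\bibitem[DI26]{DI26} M. Dupr\'e la Tour and A. Igarashi. From cake-cutting and necklace-splitting to fair division of indivisible items. arXiv:2608.04340, 2026.

\bibitem[FWVP24]{FWVP24} R. Freeman, J. Witkowski, J. Wortman Vaughan and D. M. Pennock. An equivalence between fair division and wagering mechanisms. \emph{Management Science}, 2024.

\bibitem[GNS25]{GNS25} J. Garg, V. V. Narayan and Y. E. Shen. Designing truthful mechanisms for asymptotic fair division. arXiv:2512.10892, 2025.

\bibitem[Has18]{H18} T. Hashimoto. The generalized random priority mechanism with budgets. \emph{Journal of Economic Theory}, 2018.

\bibitem[HPZ26]{HPZ26} D. Halpern, A. Psomas and S. Zhang. Truthful fair division under stochastic valuations. arXiv:2602.12359, 2026.

\bibitem[LMMS04]{LMMS04} R. J. Lipton, E. Markakis, E. Mossel and A. Saberi. On approximately fair allocations of indivisible goods. \emph{EC}, 2004.

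\bibitem[LTWZ26]{LTWZ26} Z. Lin, B. Tao, X. Wu and Y. Zhang. Truthful-in-expectation MMS allocations for chores. arXiv:2609.35280, 2026.

\bibitem[MTW26]{MTW26} M. Ma, B. Tao and F. Wang. Truthful-in-expectation mechanism with constant maximin-share guarantee. arXiv:2609.35670, 2026.

\bibitem[SP23]{SP23} P. Shende and M. Purohit. Strategy-proof and envy-free mechanisms for house allocation. \emph{Journal of Economic Theory}, 2023. arXiv:2010.16384.

\end{thebibliography}

\appendix

\section{Missing Proofs from Section~\ref{sec:design}}\label{app:design}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
There are $n$ common goods, with distinct values in $(1,2]$ that are the same for all agents. There are also $2bn$ small goods. Each agent \emph{likes} each small good independently with probability $1/b$. She values it at $1$ if she likes it, and at $0$ otherwise.

Let $s=2b^b$, so that $s\le2n^{1/4}$. Fix $s$ disjoint blocks, each of $b$ small goods. Call an agent \emph{hit} if she likes all the goods of some block. Each agent independently fails to be hit with probability $(1-b^{-b})^s\le e^{-2}$. By Hoeffding's inequality, fewer than half of the agents are hit with probability at most $e^{-n/4}$.

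There are at most $(2bn)^{bs}=e^{o(n)}$ choices of blocks. Also, an agent likes more than $3n$ goods with probability $e^{-\Omega(n)}$. So for large $n$ there is a profile in which every choice of blocks hits at least $n/2$ agents, and $v_i(M)\le5n$ for all $i$. Fix such a profile.

Consider an $\alpha$-EF$c$ allocation. Cut the small goods of each bundle into blocks of size $b$, leaving fewer than $b$ goods per bundle. This produces at least $n\ge s$ blocks. Hence at least $n/2$ agents like $b$ goods of a single bundle, and each of these agents has value at least $\alpha(b-c)$ for her own bundle. The total value of the agents is thus at least $\alpha(b-c)n/2$ in every such allocation.

Under equal division, the expected total value is $\sum_iv_i(M)/n\le5n$. Therefore $\alpha(b-c)\le10$.
\end{proof}

\section{Missing Proofs from Section~\ref{sec:rest}}\label{app:rest}

\begin{proof}[Proof of Lemma~\ref{lem:round}]
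Start with $X=\xi$. Call an entry \emph{floating} if it lies strictly between $0$ and $1$. Call $K_s$ \emph{active} if it contains more than $\Delta_s$ floating entries.

Suppose that there are $\varphi>0$ floating entries, of which $\varphi_s$ lie in $K_s$. By hypothesis, $\sum_s\varphi_s/\Delta_s\le\varphi/2$. Each active set contributes more than $1$ to this sum, so fewer than $\varphi/2$ sets are active. A good with a floating entry has at least two of them, so at most $\varphi/2$ goods have floating entries.

Hence there is a nonzero vector $w$, supported on the floating entries, whose sum is zero on every active set and on every good. Let $\lambda^+,\lambda^->0$ be the largest numbers for which $X+\lambda^+w$ and $X-\lambda^-w$ have all entries in $[0,1]$. Move to the first point with probability $\lambda^-/(\lambda^++\lambda^-)$, and to the second point otherwise. This preserves the expectation of $X$ and makes at least one more entry integral. Repeat until no entry is floating.

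The sum over $K_s$ is unchanged while $K_s$ is active. Afterwards at most $\Delta_s$ of its entries change, each by less than $1$ in total. This gives the stated bound.

The vector $w$ solves a $0/1$ linear system, so it can be chosen integral and of polynomial length. Each iteration multiplies the common denominator of $X$ by the absolute value of one entry of $w$. The procedure therefore takes polynomial time.
\end{proof}

\end{document}
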